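# A short proof of the topological invariance of the non-semisimple Kitaev model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halbig and Krähmer extended Kitaev's lattice model to non-semisimple Hopf algebras. Their main theorem attaches a Yetter–Drinfeld module to a surface with boundary and, given a pair in involution, a protected space to a closed surface. We give a short and self-contained proof. One intertwining lemma yields both the Yetter–Drinfeld condition and the invariance under edge slides, and a split factorisation replaces excision. The involution on the edge labels turns out to be unnecessary.

## 1. Introduction

### 1.1. Protected spaces without semisimplicity

Kitaev's lattice model [Ki] stores quantum information in the ground state of a system that lives on a graph in a closed oriented surface. This *protected space* depends on the surface but not on the graph. For semisimple complex Hopf algebras, the proof uses projectors built from integrals [BMCA]. These are not available in general. Halbig and Krähmer [HK] therefore label the edges by a Hopf bimodule and define the protected space as a bitensor product.

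### 1.2. The result and the method

We prove the main theorem [HK, Theorem 1] in the following form. All terms are defined in the text.

**Theorem 1.** *Let $H$ be a finite-dimensional Hopf algebra over a field $\Bbbk$, and let $M$ be an $S^{-2}$-twisted Hopf bimodule over $H$.*

1. *For every Kitaev graph $\Gamma$ with $b$ vertices, the extended Hilbert space $\mathbb M_\Gamma$ is a left-left Yetter–Drinfeld module over $\mathbb H_\Gamma=H^{\otimes b}$.*
2. *If the thickened graphs $\Sigma_\Gamma$ and $\Sigma_{\Gamma'}$ are homeomorphic, then $\mathbb M_\Gamma\cong\mathbb M_{\Gamma'}$ as Yetter–Drinfeld modules. Here $\mathbb H_\Gamma$ and $\mathbb H_{\Gamma'}$ may be identified along any bijection of the vertices.*
3. *If $M$ is induced by a pair in involution, then for every right-right module-comodule $X$,*
$$\operatorname{Prot}_H^M(\Gamma,X)\cong\operatorname{Bit}_H^H(X,\mathbb T^{\otimes g}),$$
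*where $g$ is the genus of the closed surface $\Sigma_\Gamma^{\mathrm{cl}}$ and $\mathbb T$ is the extended Hilbert space of the toral graph. In particular, the protected space is an invariant of $\Sigma_\Gamma^{\mathrm{cl}}$.*

In [HK], the bimodule $M$ must also carry an involution, which for a pair in involution $(p,\chi)$ requires a square root of $\chi(p)$. We need neither.

Three observations shorten the proof.

* A face coaction is a composite of edge slides: it carries an auxiliary half-edge once around the face. Hence one lemma about slides gives both part 1 and the isomorphisms for part 2, with no case analysis of how vertices and faces meet.
* Slides alone bring a graph to standard form, *including the directions of its edges*. Edge reversals, the structure group of [HK] and its representation are therefore not needed.
* In standard form, the map defining the protected space is the map defining $\operatorname{Bit}_H^H(X,\mathbb T^{\otimes g})$, preceded by a split surjection and followed by a split injection. This replaces the excision theorem and its supporting lemmas.

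### 1.3. Earlier work

The model is due to [HK], and the calculation in Lemma 4.3(b) is a variant of their calculation for the annulus. Algebraic edge slides and biinvariants were introduced by Meusburger and Voß [MV], building on the chord slides of [Be]. Hirmer and Meusburger [HM] proved graph independence for involutive Hopf monoids and trivial coefficients. Like [HK] and [HM], we reduce to a standard graph.

That reduction adapts the classical classification of surfaces, in the form of the "caravans" of chord diagrams in [BG]. Reading the structure at a site as a half-braiding is familiar from string-net models [BK]. Our annular and toral modules are analogues of the double and the fused double of [AMM]. No result of these papers is used in the proofs.

### 1.4. Structure of the paper

Section 2 contains the combinatorics. Parts 1 and 2 of Theorem 1 are proved in Section 3, and part 3 in Section 4.

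## 2. The combinatorics of Kitaev graphs

We encode graphs by words and then bring these words to a standard form. Subwords are always contiguous.

### 2.1. Words, gaps, and faces

**Definition 2.1.** Consider a finite set of *half-edges* with a fixed-point free involution $h\mapsto\bar h$. In each *edge* $\{h,\bar h\}$, one member is the *source* and the other the *target*. A *ciliated graph* is a family of non-empty words $w_c$, indexed by *vertices* $c$, which together contain every half-edge exactly once.

A word with $n$ letters has $n+1$ *gaps*, counting its beginning and its end. We regard each half-edge $h$ as an arrow from the gap just after $h$ to the gap just before $\bar h$. A *Kitaev graph* is a connected ciliated graph with a distinguished vertex such that:

**(K)** The arrows form disjoint paths $f_c$, one for each vertex, and $f_c$ leads from the end of $w_c$ to the beginning of $w_c$.

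The paths $f_c$ are the *faces*. Every gap lies on exactly one face.

**Remark 2.2.** This restates the definition in [HK, Section 2]. In their notation, a cilium $c$ has the word $[c,\rho(c),\dots]$, and its face is the cycle of $\rho^{-1}\iota$ starting at $\rho^{-1}(c)$. Condition (K) says that the graph is well-ciliated. Their total order on half-edges serves only to direct the edges and to order tensor factors.

Let $\Gamma$ have $b$ vertices and $e$ edges. Its thickening $\Sigma_\Gamma$ has $b$ boundary components and Euler characteristic $b-e$. Gluing in $b$ discs gives $\Sigma_\Gamma^{\mathrm{cl}}$, whose genus $g$ satisfies
$$2-2g=2b-e.\tag{2.1}$$

### 2.2. Edge slides

**Definition 2.3.** Let $hx$ be a subword with $x\ne\bar h$. The *slide of $x$ along $h$* removes the letter $x$ and reinserts it just before $\bar h$.

**Lemma 2.4.** *Let $\Gamma'$ arise from $\Gamma$ by this slide. Then $\Gamma'$ is a Kitaev graph if and only if $\Gamma$ is. In that case, the faces of $\Gamma'$ arise from those of $\Gamma$ by the substitutions*
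$$(\bar x,h)\longmapsto(\bar x),\qquad (x)\longmapsto(h,x).$$

*Proof.* Deleting $x$ from $\Gamma$ and from $\Gamma'$ gives the same words. This identifies the gaps of $\Gamma$, except the one inside $hx$, with the gaps of $\Gamma'$, except the one inside $x\bar h$. Beginnings and ends of words are respected.

The two omitted gaps are the midpoints of the path $(\bar x,h)$ in $\Gamma$ and of the path $(h,x)$ in $\Gamma'$. The first path has the same endpoints as the arrow $\bar x$ of $\Gamma'$. The second has the same endpoints as the arrow $x$ of $\Gamma$. All other arrows are unchanged. Finally, moving the end of an edge along another edge does not affect connectedness. ∎

Write $\sim$ for the equivalence relation generated by slides. Sliding one letter at a time gives the following rule.

**(S)** A subword containing neither $h$ nor $\bar h$ may be moved from just after $h$ to just before $\bar h$, and back.

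We write $\overset{h}{\sim}$ for a use of (S) with $h$ or with $\bar h$.

### 2.3. The standard form

Fix a vertex $r$. A *toral block* is a subword $xy\bar x\bar y$ of $w_r$. An *annular block* is a subword $xy$ of $w_r$ such that $\bar x\bar y$ is the entire word of another vertex. In both cases $xy$ and $\bar x\bar y$ are subwords. Whatever their relative position, (S) gives
$$Wxy\cdots\bar x\bar y\ \overset{x}{\sim}\ xy\cdots\bar xW\bar y\ \overset{y}{\sim}\ xyW\cdots\bar x\bar y,\tag{2.2}$$
$$xy\cdots\bar x\bar y\ \overset{y}{\sim}\ y\cdots\bar x\bar yx\ \overset{y}{\sim}\ y\bar x\cdots\bar yx,\tag{2.3}$$
where $W$ contains none of $x,y,\bar x,\bar y$.

By (2.2), applied twice in the toral case, *a block can be moved past any adjacent subword*. By (2.3), the pair $(x,y)$ of a block can be replaced by $(y,\bar x)$. Repeating this runs through all four ways of directing the two edges. Hence *we can make the first letter of a block a target and the second a source*.

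**Proposition 2.5.** *Let $\Gamma$ be a Kitaev graph of genus $g$, and enumerate its vertices in any way as $r,c_1,\dots,c_n$. Then $\Gamma$ is equivalent to a graph with*
$$w_r=\prod_{i=1}^g x_iy_i\bar x_i\bar y_i\;\prod_{j=1}^n u_jv_j,\qquad w_{c_j}=\bar u_j\bar v_j,$$
*in which all $x_i,u_j$ are targets and all $y_i,v_j$ are sources.*

*Proof.* *Step 1.* Suppose that $c\neq r$, that $w_c=AhB$ with $AB$ non-empty, and that $\bar h$ lies in $w_r$. By (S), we can move $B$ to just before $\bar h$ and $A$ to just after $\bar h$. This lengthens $w_r$, so it can be repeated only finitely often. By connectedness, every vertex other than $r$ is then monovalent and adjacent to $r$. So each letter of $w_r$ is either the end of a loop or a *stem*, meaning a letter $s$ such that $\bar s=w_c$ for some $c\ne r$.

Condition (K) has two consequences.

* There is no subword $h\bar h$, as the arrow $h$ would then be a closed path.
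* Every stem is followed by a letter that is not a stem. Indeed, if $\bar s=w_c$, then the gaps on both sides of $s$ lie on $f_c$. So the gap after $s$ is neither the end of $w_r$ nor the gap before another stem.

*Step 2.* Suppose that $w_r=PR$, where $P$ is a product of blocks and $R$ is non-empty and consists of stems and complete loops. Initially $P$ is empty. The last letter of $R$ is not a stem, so $R$ contains a loop. Choose a subword $xA\bar x$ of $R$ with $A$ as short as possible.

If $A$ contains only stems, then it is a single stem $s$. Sliding $\bar x$ along $s$ turns $xs\bar x$ and $\bar s$ into $xs$ and $\bar x\bar s$. This is an annular block.

Otherwise $A$ contains one end of a loop, whose other end lies outside $xA\bar x$ by minimality. After renaming, $R$ has a subword $xAyB\bar xC\bar y$, and
$$xAyB\bar xC\bar y\ \overset{y}{\sim}\ xAy\bar xCB\bar y\ \overset{x}{\sim}\ CBxAy\bar x\bar y\ \overset{y}{\sim}\ CB\,xy\bar x\bar y\,A.$$
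This produces a toral block.

In either case, move the new block to the front of $R$ and add it to $P$. By induction, $w_r$ becomes a product of blocks.

*Step 3.* Reorder the blocks using (2.2) and direct them using (2.3). There are $n=b-1$ annular blocks, and every block has two edges. By (2.1), there are $g$ toral blocks. ∎

## 3. Extended Hilbert spaces and surfaces with boundary

We now attach linear maps to slides. The Yetter–Drinfeld structure and its invariance will both follow from Lemma 3.3.

**Convention.** We use Sweedler notation. The antipode $S$ is bijective since $H$ is finite-dimensional, and this is our only use of finite-dimensionality.

### 3.1. Local actions and coactions

**Definition 3.1.** An *$S^{-2}$-twisted Hopf bimodule* is an $H$-bimodule and $H$-bicomodule $M$ whose two-sided coaction $m\mapsto m_{[-1]}\otimes m_{[0]}\otimes m_{[1]}$ sends $a\triangleright m\triangleleft a'$ to
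$$a_{(1)}m_{[-1]}a'_{(1)}\otimes a_{(2)}\triangleright m_{[0]}\triangleleft a'_{(2)}\otimes a_{(3)}m_{[1]}S^{-2}(a'_{(3)}).$$

The *extended Hilbert space* $\mathbb M_\Gamma$ is the tensor product of one copy of $M$ for each edge. A half-edge $h$ defines a left action $L_h$ and a left coaction $\delta_h$ on the factor of its edge:
$$\begin{array}{lll}
h\text{ a source:}& L_h(a)m=m\triangleleft S(a), & \delta_h(m)=m_{[-1]}\otimes m_{[0]},\\[2pt]
h\text{ a target:}& L_h(a)m=a\triangleright m, & \delta_h(m)=S(m_{[1]})\otimes m_{[0]}.
\end{array}$$

Actions at distinct half-edges commute, and so do coactions. Moreover, $L_k$ commutes with $\delta_h$ unless $k\in\{h,\bar h\}$. Writing $\delta_h(m)=m_{\langle-1\rangle}\otimes m_{\langle0\rangle}$, we have for sources and targets alike
$$\begin{aligned}
\delta_h(L_h(a)m)&=m_{\langle-1\rangle}S(a_{(2)})\otimes L_h(a_{(1)})m_{\langle0\rangle},\\
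\delta_h(L_{\bar h}(a)m)&=a_{(1)}m_{\langle-1\rangle}\otimes L_{\bar h}(a_{(2)})m_{\langle0\rangle}.
\end{aligned}\tag{3.1}$$
These identities are read off from Definition 3.1. The twist enters only in the second one for a target $h$, where the first tensor factor is $S\big(m_{[1]}S^{-1}(a_{(1)})\big)=a_{(1)}S(m_{[1]})$.

**Definition 3.2.** For a word $w=h_1\cdots h_n$ with distinct letters, put
$$L_w(a)=L_{h_1}(a_{(1)})\cdots L_{h_n}(a_{(n)}).$$
For a face $f=(k_1,\dots,k_j)$, let $\delta_f$ apply all the $\delta_{k_i}$ and multiply the resulting elements of $H$ in the order $k_j,\dots,k_1$. The *vertex action* and the *face coaction* at $c$ are $a\bullet_c m=L_{w_c}(a)m$ and $\delta_c=\delta_{f_c}$.

These are the structures of [HK, Section 5]. Every half-edge occurs once among the words and once among the faces. So the vertex actions commute with each other, as do the face coactions. Together they make $\mathbb M_\Gamma$ a module and a comodule over $\mathbb H_\Gamma=\bigotimes_cH$.

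### 3.2. The sliding lemma

We introduce an extra letter $*$, the *probe*, which belongs to no edge. On $H\otimes\mathbb M_\Gamma$, let $L_*(a)$ be left multiplication by $a$ in the first factor, and let all $L_h$ and $\delta_h$ operate on the second factor. The formula for $L_w$ then also makes sense for words containing $*$.

For a half-edge $h$ and a word $w$ containing neither $h$ nor $\bar h$, define
$$U_h^w(m)=L_w(m_{\langle-1\rangle})\,m_{\langle0\rangle},\qquad m\in H\otimes\mathbb M_\Gamma,$$
where the brackets refer to $\delta_h$. Since $\delta_h$ is coassociative and commutes with the actions involved,
$$U_h^{vw}=U_h^wU_h^v.\tag{3.2}$$
We abbreviate $U_h=U_h^*$ and set $U_f=U_{k_j}\cdots U_{k_1}$ for a face $f=(k_1,\dots,k_j)$. By definition,
$$U_f(a\otimes m)=\delta_f(m)\,(a\otimes 1),\tag{3.3}$$
where the right-hand side means right multiplication by $a$ in the factor $H$.

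**Lemma 3.3.** *Let $x\notin\{h,\bar h\}$ be a half-edge or the probe. Then $U=U_h^x$ is invertible, and*
$$U\,L_{hx}(a)=L_h(a)\,U,\qquad U\,L_{\bar h}(a)=L_{x\bar h}(a)\,U.\tag{3.4}$$
*Consequently, if the words $w'_c$ arise from the words $w_c$ by sliding $x$ along $h$, then $U\,L_{w_c}(a)=L_{w'_c}(a)\,U$ for all $c$.*

*Proof.* The inverse is $m\mapsto L_x(S^{-1}(m_{\langle-1\rangle}))m_{\langle0\rangle}$. By (3.1),
$$\begin{aligned}
U L_{hx}(a)m&=L_x\big(m_{\langle-1\rangle}S(a_{(2)})a_{(3)}\big)L_h(a_{(1)})m_{\langle0\rangle}=L_h(a)Um,\\
U L_{\bar h}(a)m&=L_x\big(a_{(1)}m_{\langle-1\rangle}\big)L_{\bar h}(a_{(2)})m_{\langle0\rangle}=L_{x\bar h}(a)Um.
\end{aligned}$$
The slide replaces $hx$ by $h$ and $\bar h$ by $x\bar h$. As $U$ commutes with the actions of all other letters, the last claim follows. ∎

### 3.3. The Yetter–Drinfeld structure

*Proof of Theorem 1, part 1.* Put the probe at the end of $w_c$. A slide of the probe along $k$ moves it along the arrow $k$. So by (K), sliding it along the successive arrows of $f_c$ brings it to the beginning of $w_c$. Lemma 3.3 gives
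$$U_{f_c}L_{w_c*}(a)=L_{*w_c}(a)U_{f_c},\qquad U_{f_c}L_{w_d}(a)=L_{w_d}(a)U_{f_c}\quad(d\ne c).$$
Evaluate these identities on $1\otimes m$ using (3.3). The second says that $\delta_c$ commutes with $\bullet_d$. Writing $\delta_c(m)=m_{|-1|}\otimes m_{|0|}$, the first says that
$$(a_{(1)}\bullet_cm)_{|-1|}\,a_{(2)}\otimes(a_{(1)}\bullet_cm)_{|0|}=a_{(1)}m_{|-1|}\otimes a_{(2)}\bullet_cm_{|0|}.$$
This is equivalent to the Yetter–Drinfeld condition
$$\delta_c(a\bullet_cm)=a_{(1)}m_{|-1|}S(a_{(3)})\otimes a_{(2)}\bullet_cm_{|0|}.$$
Thus the Yetter–Drinfeld condition over $\mathbb H_\Gamma$ holds for elements of a single tensor factor. The elements for which it holds form a subalgebra, so it holds for all of $\mathbb H_\Gamma$. ∎

### 3.4. Invariance

**Lemma 3.4.** *Let $\Gamma'$ arise from a Kitaev graph $\Gamma$ by sliding the half-edge $x$ along $h$. Then $\Phi=U_h^x$ is an isomorphism of Yetter–Drinfeld modules $\mathbb M_\Gamma\to\mathbb M_{\Gamma'}$.*

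*Proof.* The map $\Phi$ does not involve the probe, so it is an operator on $\mathbb M_\Gamma$. By Lemma 3.3, it is bijective and intertwines the vertex actions.

Choose a basis $(e_i)$ of $H$ and write $\delta_h(m)=\sum_ie_i\otimes T_im$. Then $U_h^w=\sum_iL_w(e_i)T_i$, and the $T_i$ commute with $U_x$ and $U_{\bar x}$. Applied to the probe, (3.4) gives
$$U_{\bar x}L_x(a)=L_{*x}(a)U_{\bar x},\qquad L_x(a)U_x=U_xL_{x*}(a).$$
Put $a=e_i$, multiply by $T_i$, and sum over $i$. Using (3.2), we obtain
$$U_{\bar x}\,\Phi=U_h^{*x}U_{\bar x}=\Phi\,U_hU_{\bar x},\qquad \Phi\,U_x=U_xU_h^{x*}=U_xU_h\,\Phi.$$
These are precisely the two substitutions of Lemma 2.4. For $k\notin\{h,x,\bar x\}$, the operators $\Phi$ and $U_k$ are built from mutually commuting actions and coactions, so they commute. Hence $\Phi\,U_{f_c}=U_{f'_c}\,\Phi$, where $f'_c$ is the face of $\Gamma'$ at $c$. By (3.3), $\Phi$ intertwines the face coactions. ∎

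*Proof of Theorem 1, part 2.* If $\Sigma_\Gamma\cong\Sigma_{\Gamma'}$, then the graphs have the same $b$ and $e$, and hence the same $g$. Enumerate their vertices compatibly with the given bijection. By Proposition 2.5 and Lemma 3.4, we may assume that both graphs are in standard form. They then differ by a renaming of half-edges that preserves sources and targets, which just permutes the copies of $M$. ∎

Let $\mathbb T$ be the extended Hilbert space of the *toral graph*, whose only word is $xy\bar x\bar y$. Let $\mathbb A$ be that of the *annular graph*, with words $w_{\mathrm{out}}=uv$ and $w_{\mathrm{in}}=\bar u\bar v$. Here $x,u$ are targets and $y,v$ are sources.

In standard form, the word $w_r$ lists the blocks from first to last, and the face $f_r$ passes through them from last to first. Therefore
$$\mathbb M_\Gamma\cong\mathbb T^{\otimes g}\otimes\mathbb A^{\otimes n},\qquad n=b-1.\tag{3.5}$$
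The structure at $r$ is the tensor product of the structures of the copies of $\mathbb T$ and the outer structures of the copies of $\mathbb A$. The structure at $c_j$ is the inner structure of the $j$-th copy of $\mathbb A$.

## 4. Protected spaces and closed surfaces

It remains to show that the annular factors in (3.5) do not contribute to the protected space.

### 4.1. Bitensor products and pairs in involution

**Definition 4.1.** Let $X$ be a right module and right comodule over a Hopf algebra $B$, and let $N$ be a left module and left comodule. No compatibility between actions and coactions is assumed. The *bitensor product* $\operatorname{Bit}_B^B(X,N)$ is the image of the canonical map
$$X\,\square_B\,N\hookrightarrow X\otimes N\twoheadrightarrow X\otimes_BN.$$
Here $X\,\square_B\,N$ is the subspace on which the two coactions agree.

A *pair in involution* consists of a group-like element $p\in H$ and a character $\chi$ of $H$ such that
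$$S^2(a)=\chi^{-1}(a_{(1)})\,\chi(a_{(3)})\,p\,a_{(2)}\,p^{-1}.$$
Substituting $a=S^{-1}(t)$ and convolving with $\chi^{-1}$ gives
$$\chi^{-1}(t_{(1)})\,pS^{-1}(t_{(2)})p^{-1}=S(t_{(1)})\,\chi^{-1}(t_{(2)}).\tag{4.1}$$
From now on, $M$ is the twisted Hopf bimodule *induced by* $(p,\chi)$. It is the vector space $H$ with
$$a\triangleright m\triangleleft a'=\chi^{-1}(a'_{(2)})\,a\,m\,a'_{(1)},\qquad m_{[-1]}\otimes m_{[0]}\otimes m_{[1]}=m_{(1)}\otimes m_{(2)}\otimes m_{(3)}p.$$

**Definition 4.2.** Let $X$ be a right-right module-comodule over $H$. Let $\mathbb X_\Gamma$ be the tensor product of $X$ at the distinguished vertex and, at every other vertex, the one-dimensional module-comodule given by $\chi^2$ and $p^{-2}$. The *protected space* is
$$\operatorname{Prot}_H^M(\Gamma,X)=\operatorname{Bit}_{\mathbb H_\Gamma}^{\mathbb H_\Gamma}(\mathbb X_\Gamma,\mathbb M_\Gamma).$$

### 4.2. The annulus

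The outer and inner faces of the annular graph are $(v,\bar u)$ and $(\bar v,u)$. Since $m\triangleleft S(a)=\chi(a_{(1)})mS(a_{(2)})$, the structure of $\mathbb A=H\otimes H$ is
$$\begin{aligned}
a\bullet_{\mathrm{out}}(m\otimes n)&=\chi(a_{(2)})\,a_{(1)}m\otimes nS(a_{(3)}), &\quad \delta_{\mathrm{out}}(m\otimes n)&=m_{(1)}n_{(1)}\otimes m_{(2)}\otimes n_{(2)},\\
a\bullet_{\mathrm{in}}(m\otimes n)&=m\triangleleft S(a_{(1)})\otimes a_{(2)}n, &\quad \delta_{\mathrm{in}}(m\otimes n)&=S(n_{(2)}p\,m_{(2)}p)\otimes m_{(1)}\otimes n_{(1)}.
\end{aligned}$$
Put
$$K=\{z\in\mathbb A\mid\delta_{\mathrm{in}}(z)=p^{-2}\otimes z\},\qquad Q=\mathbb A\big/\operatorname{span}\{a\bullet_{\mathrm{in}}z-\chi^2(a)z\}.$$
The inner and outer structures commute by part 1. So $K$ and $Q$ inherit the outer action and coaction, and the map $K\to Q$, $z\mapsto[z]$, respects both. Finally, set
$$\omega=1\otimes1,\qquad\lambda(m\otimes n)=\varepsilon(m)\chi(n).$$

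**Lemma 4.3.** *Give $K$ and $Q$ their outer structures, and give $\Bbbk$ the trivial structure.*

*(a) The vector $\omega$ defines a comodule map $\Bbbk\to K$, the functional $\lambda$ defines a module map $Q\to\Bbbk$, and $\lambda(\omega)=1$.*

*(b) We have $[z]=\lambda(z)[\omega]$ for all $z\in K$.*

*(c) The map $\lambda\colon K\to\Bbbk$ is a split surjection of comodules, and $[\omega]\colon\Bbbk\to Q$ is a split injection of modules.*

*Proof.* (a) The formulas above give $\lambda(\omega)=1$ and
$$\begin{aligned}
\delta_{\mathrm{in}}(\omega)&=p^{-2}\otimes\omega, &\qquad \lambda(a\bullet_{\mathrm{in}}z)&=\chi^2(a)\lambda(z),\\
\delta_{\mathrm{out}}(\omega)&=1\otimes\omega, &\qquad \lambda(a\bullet_{\mathrm{out}}z)&=\varepsilon(a)\lambda(z).
\end{aligned}$$

(b) An element $z=\sum m\otimes n$ of $K$ satisfies $\sum m_{(1)}\otimes n_{(1)}\otimes n_{(2)}p\,m_{(2)}=z\otimes p$. Applying $\varepsilon$ to the middle factor gives
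$$\sum m_{(1)}\otimes np\,m_{(2)}=t\otimes p,\qquad\text{where } t=\sum\varepsilon(n)m.$$
Now apply the map $a\otimes a'\mapsto a_{(1)}\otimes a'S^{-1}(a_{(2)})p^{-1}$. This yields
$$z=t_{(1)}\otimes pS^{-1}(t_{(2)})p^{-1}.$$
On the other hand, for all $m,n\in H$ we have in $Q$
$$[m\otimes n]=[n_{(2)}\bullet_{\mathrm{in}}(m\triangleleft n_{(1)}\otimes1)]=\chi^2(n_{(2)})[m\triangleleft n_{(1)}\otimes1]=\chi(n_{(2)})[mn_{(1)}\otimes1].$$
Combining the last two formulas with (4.1), we find
$$[z]=\chi^{-1}(t_{(2)})\,[t_{(1)}pS^{-1}(t_{(3)})p^{-1}\otimes1]=\chi^{-1}(t_{(3)})\,[t_{(1)}S(t_{(2)})\otimes1]=\chi^{-1}(t)[\omega].$$
Applying $\lambda$ shows that the scalar is $\lambda(z)$.

(c) By (a), the vector $[\omega]$ is non-zero and coinvariant. As $z\mapsto[z]=\lambda(z)[\omega]$ is colinear, so is $\lambda|_K$. Moreover, (a) and (b) give
$$a\bullet_{\mathrm{out}}[\omega]=[a\bullet_{\mathrm{out}}\omega]=\lambda(a\bullet_{\mathrm{out}}\omega)[\omega]=\varepsilon(a)[\omega].$$
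The splittings are the two maps in (a). ∎

### 4.3. Invariance of the protected space

*Proof of Theorem 1, part 3.* Apply (3.5) with $r$ the distinguished vertex, and put $N=\mathbb T^{\otimes g}$, so that $N=\Bbbk$ if $g=0$.

The equations defining a cotensor product over $\mathbb H_\Gamma$ can be imposed one vertex at a time. So can the relations defining a tensor product. Hence
$$\mathbb X_\Gamma\,\square_{\mathbb H_\Gamma}\mathbb M_\Gamma=X\,\square_H\,(N\otimes K^{\otimes n}),\qquad \mathbb X_\Gamma\otimes_{\mathbb H_\Gamma}\mathbb M_\Gamma=X\otimes_H(N\otimes Q^{\otimes n}).$$
By Lemma 4.3(b), the canonical map between these spaces is the composite
$$X\,\square_H\,(N\otimes K^{\otimes n})\xrightarrow{\ \mathrm{id}\otimes\lambda^{\otimes n}\ }X\,\square_H\,N\xrightarrow{\ \mathrm{can}\ }X\otimes_HN\xrightarrow{\ \mathrm{id}\otimes[\omega]^{\otimes n}\ }X\otimes_H(N\otimes Q^{\otimes n}).$$
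Functors preserve split surjections and split injections. So by Lemma 4.3(c), the first arrow is surjective and the last is injective. The image of the composite is therefore isomorphic to the image of the middle arrow, which is $\operatorname{Bit}_H^H(X,\mathbb T^{\otimes g})$. ∎

**Remark 4.4.** The splittings matter. Unlike tensor and cotensor products, bitensor products cannot in general be formed one vertex at a time.

For example, let $\operatorname{char}\Bbbk=2$, let $H=\Bbbk\{1,\tau\}$ be the group algebra of $\mathbb Z_2$, and take $(p,\chi)=(1,\varepsilon)$. The inner and outer structures of $\mathbb A$ then coincide, and both homogeneous components are free modules of rank one. Put the trivial coefficient at the outer vertex. At the inner vertex put the regular module $Z=H$, graded by $Z_1=\Bbbk(1+\tau)$ and $Z_\tau=\Bbbk1$.

* Taking the inner bitensor product first gives a module whose component of degree $1$ is trivial and one-dimensional. The final result is $\Bbbk$.
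* Taking the outer one first gives the trivial module-comodule. The final result is the image of $Z_1$ in $Z\otimes_H\Bbbk$, which is $0$.

So the interchange formula in Section 7.2 of the June 2025 version of [HK] does not hold for arbitrary coefficients. The proof above does not use it, and confirms the main theorem of [HK] as stated.
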